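\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{A short proof of the local holomorphicity\\ of generalized complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bailey proved, by a Nash--Moser iteration on shrinking balls, that a generalized complex structure is equivalent to a holomorphic Poisson structure near each point of complex type. We give a proof in two short steps. First, following Malgrange's approach to the Newlander--Nirenberg theorem, we use the ordinary implicit function theorem to find a gauge in which the structure is real analytic. Then we substitute $t\bar z$ for $\bar z$ in its power series. This joins it to a holomorphic Poisson structure by a path which Moser's argument trivializes. At a point of arbitrary type, the same proof splits off the symplectic factor as well.
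\end{abstract}

\section{Local structure of generalized complex manifolds}

\begin{defn}[\cite{Hitchin,Gualtieri}]
Equip the bundle $T\oplus T^*$ of a manifold $M$ with the pairing and the Courant bracket
\[
\pair{X+\xi,Y+\eta}=\xi(Y)+\eta(X),\qquad
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi .
\]
An orthogonal endomorphism $J$ of $T\oplus T^*$ with $J^2=-1$ is a \emph{generalized complex structure} if the sections of its $+i$-eigenbundle are closed under the bracket.
\end{defn}

We identify $J$ with this eigenbundle. The subbundles of $T_\C\oplus T^*_\C$ which occur are those that are maximal isotropic, involutive, and complementary to their conjugates. Data are $C^\infty$ unless we say otherwise. Twisting the bracket by a closed 3-form gives nothing new locally, since a primitive of the 3-form removes the twist.

\begin{example}
A symplectic form $\omega$ gives the eigenbundle $\{X-i\iota_X\omega : X\in T_\C\}$, and a complex structure gives $T_{0,1}\oplus T^*_{1,0}$.
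\end{example}

\begin{example}\label{Poisson}
A \emph{holomorphic Poisson structure} $\beta$ is given in complex coordinates by an antisymmetric matrix of holomorphic functions $\beta_{ij}$ satisfying the Jacobi identity,
\[
\sum_l\big(\beta_{il}\,\del_{z_l}\beta_{jk}+\beta_{jl}\,\del_{z_l}\beta_{ki}+\beta_{kl}\,\del_{z_l}\beta_{ij}\big)=0 .
\]
It induces the generalized complex structure $T_{0,1}\oplus\operatorname{graph}(\beta)$, spanned by the sections $\del_{\bar z_i}$ and $dz_i+\sum_j\beta_{ij}\del_{z_j}$.
\end{example}

\begin{defn}
A closed real 2-form $B$ acts by the \emph{$B$-transform} $e^B(X+\xi)=X+\xi+\iota_XB$. A \emph{Courant isomorphism} is the composite of a $B$-transform with the pullback by a diffeomorphism. It preserves the pairing and the bracket. Two structures related by one are \emph{Courant-equivalent}.
\end{defn}

We say that $J$ has \emph{complex type} at $p$ if it preserves $T_p^*M$. Gualtieri \cite{Gualtieri} found the local model at regular points, and Abouzaid and Boyarchenko \cite{AB} reduced the case of an arbitrary point to that of a point of complex type. The latter was settled by Bailey \cite[Chapter 2]{Thesis}, \cite{Bailey}:

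\begin{mainthm}
If a generalized complex structure $J$ has complex type at $p$, then on some neighbourhood of $p$ there are a complex structure and a holomorphic Poisson structure whose induced generalized complex structure is Courant-equivalent to $J$.
\end{mainthm}

Bailey's proof uses the Nash--Moser method of Conn \cite{Conn}, in the form developed by Miranda, Monnier and Zung \cite{MMZ}. The later extensions to families \cite{BG} and to neighbourhoods of submanifolds \cite{BCL} also rest on Nash--Moser iteration, and we know of no earlier proof that avoids it. The introduction of \cite{Bailey} asks for an easier argument, and mentions proofs of the Newlander--Nirenberg theorem as possible models, with the caution that adapting them would not be straightforward. We show that Malgrange's proof \cite{Malgrange} does adapt. All of the analysis goes into the following statement.

\begin{mainlem}
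If $J$ has complex type at $p$, then the germ of $J$ at $p$ is Courant-equivalent to the germ at $0\in\C^n$ of a real analytic generalized complex structure which equals $T_{0,1}\oplus T^*_{1,0}$ at the origin.
\end{mainlem}

We prove this in Section \ref{lemma section}, and deduce the Main Theorem in Section \ref{theorem section}.

\subsection{Outline of the proof}

Near $p$, the structure is described by a matrix of functions $\eps$ satisfying a quadratic first-order equation with constant coefficients (Section \ref{deformations}). To make $\eps$ holomorphic Poisson directly, one must solve an overdetermined system for a Courant isomorphism. We ask at first for much less, namely a divergence condition on $\eps$. This is a weak form of Kuranishi's gauge condition \cite{Kuranishi}, which is used for compact generalized complex manifolds in \cite[Section 5]{Gualtieri}.

Reaching this gauge is a determined problem whose linearization is the Laplacian (Section \ref{infinitesimal}). No derivatives are lost, because the unknown is only ever substituted into fixed smooth functions. In this gauge $\eps$ solves an elliptic system with analytic coefficients, so it is analytic. For analytic $\eps$ we can contract the variables $\bar z$ to zero while keeping $z$ fixed, and what survives is a holomorphic bivector.

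\subsection{Results used}\label{tools}

Fix $0<\alpha<1$. We write $C^{k,\alpha}$ for the H\"older spaces of vector-valued functions on the closed unit ball of $\R^{2n}$, and $C^{2,\alpha}_0$ for the functions in $C^{2,\alpha}$ vanishing on the boundary. If $g$ is smooth, then $f\mapsto g\circ f$ is a smooth map on the open subset of $C^{k,\alpha}$ where it is defined. This follows from Taylor's formula, since multiplication is continuous in $C^{k,\alpha}$.

We use the implicit function theorem for smooth and for holomorphic maps of Banach spaces, and two standard facts from Schauder theory.
\begin{itemize}
\item[(A)] If $\Delta=\sum_i c_i\del_i^2$ with constants $c_i>0$, then $\Delta:C_0^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism \cite[Theorem 6.14]{GT}.
\item[(B)] Let $w$ be a $C^{2,\alpha}$ solution of a determined system $\mathcal F(x,w,w',w'')=0$, with $\mathcal F$ smooth. Then $w$ is smooth near any point at which the linearization along $w$ is elliptic \cite{DN}, \cite[Chapter 6]{Morrey}.
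\end{itemize}
Neither the Newlander--Nirenberg theorem nor a solution operator for $\bar\del$ is needed.

\section{Deformations}\label{deformations}

On $\C^n$, let $L=T_{0,1}\oplus T^*_{1,0}$. For $1\le j\le n$, put
\[
e_j=\del_{\bar z_j},\qquad e_{n+j}=dz_j,\qquad e^j=d\bar z_j,\qquad e^{n+j}=\del_{z_j}.
\]
The indices $a,b,c,d$ will run from $1$ to $2n$. The $e_a$ span $L$, the $e^a$ span an isotropic complement, and the two frames are dual under the pairing. Any maximal isotropic subbundle transverse to that complement has a unique frame of the form
\[
s_a=e_a+\sum_b\eps_{ab}\,e^b,\qquad \eps_{ab}=-\eps_{ba}.
\]
We denote this subbundle by $L_\eps$ and call $\eps$ a \emph{deformation}. It is \emph{integrable} if $L_\eps$ is involutive. In that case $L_\eps$ is a generalized complex structure wherever $\eps$ is small.

\begin{lem}\label{start}
If $J$ has complex type at $p$, then its germ at $p$ is Courant-equivalent to the germ at $0$ of some $L_\eps$ with $\eps(0)=0$.
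\end{lem}

\begin{proof}
The isotropic complements of $T_p^*$ in $T_p\oplus T_p^*$ are the graphs of 2-forms, so they form an affine space. Since $J$ preserves $T_p^*$, it acts on this space by an affine involution, which fixes the midpoint of any orbit. After a $B$-transform with constant coefficients in a chart, we may therefore assume that $J$ preserves $T_p$ as well. Choose coordinates centred at $p$ in which $-J|_{T_p}$ is the standard complex structure. By orthogonality, the $+i$-eigenspace at $p$ is then $L$.
\end{proof}

\subsection{The Maurer--Cartan equation}

For a section $u$ of $T_\C\oplus T^*_\C$, let $\nabla_u$ be componentwise differentiation along the vector part of $u$. In coordinates, the definition of the bracket reads
\begin{equation}\label{bracket}
\pair{[u,v],w}=\pair{\nabla_uv,w}-\pair{\nabla_vu,w}+\pair{\nabla_wu,v}.
\end{equation}
Write $D_a=\nabla_{e_a}$ and $D^a=\nabla_{e^a}$. Thus $D_j=\del_{\bar z_j}$ and $D^{n+j}=\del_{z_j}$, while $D_{n+j}=D^j=0$. The next lemma is the Maurer--Cartan equation of \cite{LWX,Gualtieri} in this frame.

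\begin{lem}
A deformation $\eps$ is integrable if and only if, for all $a,b,c$,
\begin{equation}\label{MC}
\sum_{\mathrm{cyc}(a,b,c)}\Big(D_a\eps_{bc}+\sum_d\eps_{ad}\,D^d\eps_{bc}\Big)=0 .
\end{equation}
\end{lem}

\begin{proof}
As $L_\eps$ is maximal isotropic, it is involutive exactly when \eqref{bracket} vanishes on its sections. By isotropy \eqref{bracket} is tensorial there, so it suffices to test it on $s_a,s_b,s_c$. Now substitute $\pair{\nabla_us_b,s_c}=\nabla_u\eps_{bc}$ and $\nabla_{s_a}=D_a+\sum_d\eps_{ad}D^d$.
\end{proof}

\subsection{Courant flows}

Let $\Phi_t=e^{-B_t}\phi_t^*$ be a family of Courant isomorphisms. Suppose that, at some time $t$, we have $\dot\phi_t=X\circ\phi_t$ and $\dot B_t=\phi_t^*d\xi$. Then at that time, for any family of sections $\sigma_t$,
\begin{equation}\label{flow}
\frac{d}{dt}\big(\Phi_t\sigma_t\big)=\Phi_t\big(\dot\sigma_t+[X+\xi,\sigma_t]\big).
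\end{equation}
Indeed, differentiating $\phi_t^*$ contributes $\Lie_X\sigma_t$ inside the parentheses, and differentiating $e^{-B_t}$ contributes $-\iota_Yd\xi$, where $Y$ is the vector part of $\sigma_t$.

The following is a local form of the generalized complex Moser lemma of Sti\'enon \cite{Stienon}. It is essential for us that $u_t$ is allowed to be complex.

\begin{lem}\label{Moser}
Let $\eps^t$, $0\le t\le1$, be a smooth family of integrable deformations near the origin, with $\eps^t(0)=0$ and with frames $s_a^t$. Suppose that $u_t$ is a smooth family of sections of $T_\C\oplus T_\C^*$ such that $u_t(0)=0$ and
\begin{equation}\label{Moser condition}
\dot s_a^t+[u_t,s_a^t]\in\Gamma(L_{\eps^t})\qquad\text{for all $a$ and $t$.}
\end{equation}
Then the germs of $L_{\eps^0}$ and $L_{\eps^1}$ at the origin are Courant-equivalent.
\end{lem}

\begin{proof}
On a neighbourhood of $0$ independent of $t$, the bundle $L_{\eps^t}$ is complementary to its conjugate. Let $u_t^-$ be the component of $u_t$ in the conjugate bundle, and put $X_t+\xi_t=u_t^-+\overline{u_t^-}$. This section is real and vanishes at $0$. It differs from $u_t$ by a section of the involutive bundle $L_{\eps^t}$, so it too satisfies \eqref{Moser condition}.

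Since $X_t(0)=0$, the flow $\phi_t$ of $X_t$ fixes $0$ and exists near $0$ for $0\le t\le1$. Let $B_t=\int_0^t\phi_\tau^*d\xi_\tau\,d\tau$ and $\Phi_t=e^{-B_t}\phi_t^*$. By \eqref{flow} and \eqref{Moser condition}, the sections $\sigma_a=\Phi_ts_a^t$ satisfy at each point a linear ordinary differential equation $\dot\sigma_a=\sum_bc_{ab}(t)\sigma_b$. Their span is therefore independent of $t$, which gives $\Phi_1L_{\eps^1}=L_{\eps^0}$.
\end{proof}

\section{The infinitesimal gauge problem}\label{infinitesimal}

Let $v=X+\xi$ be a real section of $T\oplus T^*$, and put $v_a=\pair{v,e_a}$. Since $L$ contains no nonzero real vector, $v\mapsto(v_a)$ identifies such sections with $\C^{2n}$-valued functions. Let $\bar D_a$ be the conjugate of the vector field $D_a$, and set
\[
\delta v=\sum_a\bar D_av_a,\qquad
(\delta\eps)_b=\sum_a\bar D_a\eps_{ab},\qquad
\Delta=\sum_a\bar D_aD_a=\sum_j\del_{z_j}\del_{\bar z_j}.
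\]

\begin{defn}
A deformation $\eps$ is \emph{normalized} if there is a smooth complex function $h$ with $(\delta\eps)_b=D_bh$ for all $b$.
\end{defn}

To normalize a deformation we use, in place of the flow of $v$, the simpler transformation
\[
\Phi_v=e^{-d\xi}\phi_v^*,\qquad\text{where}\quad \phi_v(x)=x+X(x).
\]
The fibre of $\Phi_vL_\eps$ at $x$ is the image of the fibre of $L_\eps$ at $\phi_v(x)$ under an orthogonal linear map. This map is a smooth function of the first derivative $v'(x)$ alone, and is the identity when $v'(x)=0$. Hence, where $\eps$ and $v'$ are small, $\Phi_vL_\eps$ is given by the deformation
\begin{equation}\label{action}
(\Phi_v\cdot\eps)(x)=G\big(\eps(\phi_v(x)),\,v'(x)\big).
\end{equation}
Here $G$ is a fixed smooth function of finitely many variables, defined near $(0,0)$, with $G(0,0)=0$. We need only one derivative of $G$.

\begin{prop}\label{linearization}
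The linearization at $v=0$ of the operator $v\mapsto\big(D_b\delta v-(\delta(\Phi_v\cdot0))_b\big)_b$ is $\Delta$.
\end{prop}

\begin{proof}
By \eqref{flow}, $\Phi_{tv}L$ is spanned by the sections $e_a+t[v,e_a]+O(t^2)$. So, by \eqref{bracket},
\[
\frac{d}{dt}\Big|_{t=0}G(0,tv')_{ab}=\pair{[v,e_a],e_b}=D_bv_a-D_av_b .
\]
Applying $\bar D_a$ and summing over $a$ gives $D_b\delta v-\Delta v_b$.
\end{proof}

\section{Proving the Main Lemma}\label{lemma section}

\subsection{Fixing the gauge}

\begin{prop}\label{gauge}
Let $\eps$ be a deformation with $\eps(0)=0$. Then near $0$ there is a smooth real section $v$, with $v(0)=0$ and $v'(0)=0$, such that $\Phi_v\cdot\eps$ is normalized.
\end{prop}

\begin{proof}
For $(r,w)$ near $(0,0)$ in $\R\times C^{2,\alpha}$, define
\[
\eps_{r,w}(x)=G\big(\eps(r\phi_w(x)),\,w'(x)\big),\qquad
F(r,w)_b=D_b\delta w-(\delta\eps_{r,w})_b .
\]
The function $\eps_{r,w}$ is obtained by substituting $(r\phi_w,w')\in C^{1,\alpha}$ into a fixed smooth function. Hence $F$ is a smooth map into $C^{0,\alpha}$. Because $\eps(0)=0$, the map $F(0,\cdot)$ is the operator of Proposition \ref{linearization}. Thus $F(0,0)=0$ and $\del_wF(0,0)=\Delta$.

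For $f\in C^{0,\alpha}$, let $Pf$ be the function $\Delta^{-1}f$ given by (A), minus its first-order Taylor polynomial at $0$. Then $P:C^{0,\alpha}\to C^{2,\alpha}$ is bounded and $\Delta Pf=f$. The implicit function theorem, applied to $(r,f)\mapsto F(r,Pf)$, yields for small $r>0$ a solution $w=Pf$ of $F(r,w)=0$. It satisfies $w(0)=0$ and $w'(0)=0$.

Fix such an $r$. The equation $F(r,w)=0$ is a smooth, determined, quasilinear system of second order. The coefficients of $w''$ depend only on $(\eps(r\phi_w(x)),w'(x))$, which is $(0,0)$ at $x=0$. The principal part at the origin is therefore $\Delta$, and by (B), $w$ is smooth near $0$. So $\eps_{r,w}$ is normalized near $0$, with $h=\delta w$.

Finally, let $v(x)=r\,w(x/r)$. By \eqref{action} we have $(\Phi_v\cdot\eps)(x)=\eps_{r,w}(x/r)$, which is normalized by the function $h(x/r)$.
\end{proof}

\subsection{Analyticity}

The next lemma is a special case of the classical analyticity theorem for elliptic systems \cite[Chapter 6]{Morrey}. We include a proof by the parameter trick of Angenent \cite{Angenent}, using localized translations as in \cite{EPS}. Here $\del_1,\dots,\del_{2n}$ are the real coordinate derivatives.

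\begin{lem}\label{analytic}
Let $f$ be a smooth $\C^N$-valued function near $0\in\R^{2n}$ such that $f(0)=0$ and
\begin{equation}\label{elliptic}
\Delta f+Q(f)=0,
\end{equation}
where each component of $Q(f)$ is a linear combination, with constant complex coefficients, of terms $\del_i(f_k\,\del_jf_l)$. Then $f$ is real analytic near $0$.
\end{lem}

\begin{proof}
The function $x\mapsto f(rx)$ also solves \eqref{elliptic}, and it tends to $0$ in $C^{2,\alpha}$ as $r\to0$. Moreover $Q:C^{2,\alpha}\to C^{0,\alpha}$ is a bounded quadratic map. By (A), we may thus assume that $f$ is smooth on the closed unit ball and so small that $\Delta+dQ_f:C_0^{2,\alpha}\to C^{0,\alpha}$ is invertible.

Choose a smooth real function $\chi$, compactly supported in the open ball, with $\chi(0)=1$. For small $y\in\R^{2n}$, the map $\psi_y(x)=x+\chi(x)y$ takes the ball into itself and fixes its boundary pointwise. For any function $g$, the chain rule gives
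\[
(\del_jg)\circ\psi_y=\del_j^y(g\circ\psi_y),\qquad\text{where}\quad
\del_j^y=\del_j-\frac{\del_j\chi}{1+\sum_iy_i\del_i\chi}\,\sum_iy_i\del_i .
\]
Let $H(y,g)$ be the expression $\Delta g+Q(g)$ with every $\del_j$ replaced by $\del_j^y$. It makes sense for small \emph{complex} $y$ and for $g\in C^{2,\alpha}$, and it defines a holomorphic map into $C^{0,\alpha}$. By the holomorphic implicit function theorem, for small $y$ the equation $H(y,g)=0$ has exactly one solution $g_y\in f+C_0^{2,\alpha}$ near $f$, and $g_y$ is holomorphic in $y$.

For real $y$, the function $f\circ\psi_y$ lies in $f+C_0^{2,\alpha}$ and solves this equation. Since $f$ is smooth, $f\circ\psi_y\to f$ in $C^{2,\alpha}$ as $y\to0$. So $f\circ\psi_y=g_y$ for small real $y$. Evaluating at $x=0$ gives $f(y)=g_y(0)$, which is analytic in $y$.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
By Lemma \ref{start}, we may assume that the structure is $L_\eps$ with $\eps(0)=0$. Take $v$ from Proposition \ref{gauge}. Then $\Phi_v$ is a Courant isomorphism of germs at $0$, so $\Phi_v\cdot\eps$ is integrable, and by \eqref{action} it still vanishes at $0$. We may therefore assume also that $(\delta\eps)_b=D_bh$.

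Apply $\bar D_a$ to \eqref{MC} and sum over $a$. The result is
\[
\Delta\eps_{bc}-D_b(\delta\eps)_c+D_c(\delta\eps)_b+Q(\eps)_{bc}=0,
\]
with $Q$ of the form required in Lemma \ref{analytic}. The middle terms are $-D_bD_ch+D_cD_bh=0$. Hence $\eps$ solves \eqref{elliptic}, and so it is real analytic near $0$.
\end{proof}

\section{From the Main Lemma to the Main Theorem}\label{theorem section}

We now contract an analytic structure along an Euler vector field. The generator of the contraction has a pole at $t=0$, which we cancel with a section that acts trivially. This device appears, for real Euler fields, in \cite[Chapter 4]{Thesis} and in the splitting theorems of Bursztyn, Lima and Meinrenken \cite{BLM}. Our Euler field is complex, and this is why we need analyticity.

\begin{proof}[Proof of the Main Theorem]
By the Main Lemma we may assume that the structure is $L_\eps$, where $\eps(0)=0$ and each $\eps_{ab}=\eps_{ab}(z,\bar z)$ is a power series converging absolutely on a polydisc. Let $m_a=1$ for $a\le n$ and $m_a=0$ for $a>n$. For $0\le t\le1$, put
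\begin{equation}\label{path}
\eps^t_{ab}=t^{m_a+m_b}\,\eps_{ab}(z,t\bar z),
\end{equation}
where $t^0=1$. This is a smooth family with $\eps^t(0)=0$ and $\eps^1=\eps$.

Each $\eps^t$ is integrable. Indeed, $D_a=0$ unless $m_a=1$, and $D^d=0$ unless $m_d=0$. So each term of \eqref{MC} for $\eps^t$ is $t^{m_a+m_b+m_c}$ times the power series of the same term for $\eps$, evaluated at $(z,t\bar z)$.

At $t=0$, the only entries that survive are the holomorphic functions
\[
\beta_{ij}(z)=\eps_{n+i,\,n+j}(z,0),
\]
and \eqref{MC} with $a,b,c>n$ is their Jacobi identity. Thus $L_{\eps^0}$ is the structure of Example \ref{Poisson}. It remains to find a section $u_t$ as in Lemma \ref{Moser}.

Let $E=\sum_{j\le n}\bar z_je_j$. The bracket with this vector field is the Lie derivative, so
\begin{equation}\label{weights}
[E,e_a]=-m_ae_a,\qquad [E,e^a]=m_ae^a .
\end{equation}
Differentiating \eqref{path} gives $t\dot\eps^t_{ab}=(m_a+m_b)\eps^t_{ab}+\nabla_E\eps^t_{ab}$. Therefore
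\begin{equation}\label{Euler}
[E,s_a^t]=-m_ae_a+\sum_b\big(\nabla_E\eps^t_{ab}+m_b\eps^t_{ab}\big)e^b=t\dot s_a^t-m_as_a^t .
\end{equation}
Now define
\[
u_t=\sum_{j\le n}\sum_b t^{m_b}\,\bar z_j\,\eps_{jb}(z,t\bar z)\,e^b .
\]
This is smooth for $0\le t\le1$, vanishes at the origin, and satisfies $tu_t=\sum_{j\le n}\bar z_js_j^t-E$. By \eqref{Euler},
\[
t\big(\dot s_a^t+[u_t,s_a^t]\big)=m_as_a^t+\Big[\sum_{j\le n}\bar z_js_j^t,\;s_a^t\Big].
\]
The right-hand side is a section of $L_{\eps^t}$, by involutivity. This proves \eqref{Moser condition} for $t>0$, and by continuity for $t=0$. By Lemma \ref{Moser}, $L_\eps$ is Courant-equivalent near the origin to the structure induced by $\beta$.
\end{proof}

\subsection{Points of arbitrary type}

Combined with \cite{AB}, the Main Theorem gives the local classification below, as observed in \cite{Bailey}. Our argument also proves it directly, after a change of frame.

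\begin{thm}
Near any point, a generalized complex structure is Courant-equivalent to the product of a symplectic structure with a holomorphic Poisson structure vanishing at that point.
\end{thm}

\begin{proof}
On a single fibre, every generalized complex structure is a $B$-transform of the direct sum of a complex and a symplectic structure \cite[Section 3]{Gualtieri}. This replaces Lemma \ref{start}, with $L$ now the product structure on $\C^k\times(\R^{2l},\omega)$ for a constant symplectic form $\omega$.

Let $q=k+2l$, and let $\zeta_1,\dots,\zeta_q$ be the functions $\bar z_1,\dots,\bar z_k$ followed by the coordinates $x_1,\dots,x_{2l}$ of $\R^{2l}$. For $a\le q$ and $j\le k$, take
\[
e_a=\del_{\zeta_a}-i\iota_{\del_{\zeta_a}}\omega,\qquad e_{q+j}=dz_j,\qquad e^a=d\zeta_a,\qquad e^{q+j}=\del_{z_j}.
\]
These are again constant dual frames of $L$ and of an isotropic complement, and $L$ contains no nonzero real vector. The operator $\Delta=\sum_j\del_{z_j}\del_{\bar z_j}+\sum_i\del_{x_i}^2$ satisfies (A). The remaining arguments of Sections \ref{deformations}--\ref{lemma section} use nothing else about the frame, so we may assume that the structure is $L_\eps$ with $\eps$ analytic and $\eps(0)=0$.

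In the proof of the Main Theorem, replace $\bar z$ by $\zeta$ and the index bound $n$ by $q$. The complex transform $e^{-i\omega}$ preserves the bracket. It takes $\sum_a\zeta_a\del_{\zeta_a}$ to $E=\sum_{a\le q}\zeta_ae_a$, and the coordinate frame to the frame above, so \eqref{weights} still holds. The rest of the proof is unchanged. The endpoint $L_{\eps^0}$ is spanned by $e_1,\dots,e_q$ and the sections $dz_i+\sum_j\beta_{ij}(z)\del_{z_j}$, and this is the required product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. Abouzaid and M. Boyarchenko, \emph{Local structure of generalized complex manifolds}, J. Symplectic Geom. 4 (2006), 43--62.

\bibitem{Angenent} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{Thesis} M. Bailey, \emph{On the local and global classification of generalized complex structures}, Ph.D. thesis, University of Toronto, 2012, arXiv:1201.0791.

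\bibitem{Bailey} M. Bailey, \emph{Local classification of generalized complex structures}, J. Differential Geom. 95 (2013), 1--37, arXiv:1201.4887.

\bibitem{BCL} M. Bailey, G. Cavalcanti and J. van der Leer Dur\'an, \emph{A neighbourhood theorem for submanifolds in generalized complex geometry}, arXiv:1906.12069.

\bibitem{BG} M. Bailey and M. Gualtieri, \emph{Local analytic geometry of generalized complex structures}, Bull. London Math. Soc. 49 (2017), 307--319.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019), 281--312.

\bibitem{Conn} J. Conn, \emph{Normal forms for smooth Poisson structures}, Ann. of Math. 121 (1985), 565--593.

\bibitem{DN} A. Douglis and L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. 8 (1955), 503--538.

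\bibitem{EPS} J. Escher, J. Pr\"uss and G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 167--190.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Gualtieri} M. Gualtieri, \emph{Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.

\bibitem{Hitchin} N. Hitchin, \emph{Generalized Calabi--Yau manifolds}, Q. J. Math. 54 (2003), 281--308.

\bibitem{Kuranishi} M. Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, in Proceedings of the Conference on Complex Analysis, Springer, 1965, 142--154.

\bibitem{LWX} Z.-J. Liu, A. Weinstein and P. Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997), 547--574.

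\bibitem{Malgrange} B. Malgrange, \emph{Sur l'int\'egrabilit\'e des structures presque-complexes}, Symposia Mathematica II, Academic Press, 1969, 289--296.

\bibitem{MMZ} E. Miranda, P. Monnier and N. T. Zung, \emph{Rigidity of Hamiltonian actions on Poisson manifolds}, Adv. Math. 229 (2012), 1136--1179.

\bibitem{Morrey} C. B. Morrey, Jr., \emph{Multiple Integrals in the Calculus of Variations}, Springer, 1966.

\bibitem{Stienon} M. Sti\'enon, \emph{Moser lemma in generalized complex geometry}, arXiv:math/0702718.

\end{thebibliography}

\end{document}
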